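# Normalized Gaussian Path Integrals at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian approximation of a path integral expresses a transition probability through classical paths and their Jacobi fields. It is known to be accurate for weak noise at a fixed time. We prove that, for Fokker–Planck dynamics near a stable limit cycle, a suitably normalized version is accurate at all times. The normalized sum of the Gaussian contributions of the different windings has relative error of the order of the noise strength $\varepsilon$, uniformly from times of order one, through the dephasing time $1/\varepsilon$, to stationarity. The estimate is pointwise, includes exponentially small tails, and allows degenerate noise. Beyond the dephasing time, the density factorizes into a stationary profile and a theta function. We apply the results to stable equilibria, to the Van der Pol oscillator, and to an oscillator with shear.

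## I. Introduction

The transition probability of a noisy system can be written as a weighted sum over paths. When the noise is weak, the sum is dominated by paths close to a classical one, and their contribution is a Gaussian integral. Corazza and Fadel [1] evaluated such integrals with fixed and with free end points. Taking the ratio, they obtained a normalized approximation that requires only the classical equations and their linearization. They applied it to the Van der Pol oscillator, expecting it to be accurate for weak noise and short times, but gave no error estimate.

At a fixed time, approximations of this type are well understood. Rigorous expansions go back to Kifer, Azencott and Ben Arous [2–4], and Ref. [5] treats degenerate noise and marginals. More recent work computes the prefactor from Riccati equations [6–8] and treats non-isolated minimizers [9]. At infinite time, expansions of the stationary density are known for elliptic noise near an attracting equilibrium [10–12].

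Oscillators are harder, because their phase has no restoring force. At noise strength $\varepsilon$ it spreads around the cycle in a time of order $1/\varepsilon$, and fluctuations about any single path cease to be small. Formal treatments are given in Refs. [13–16]. In particular, Gaspard [15] related phase diffusion to the dependence of the classical period on the energy. The closest rigorous result is due to Giacomin, Poquet and Shapira [17], who proved that the rescaled phase converges in law to a Brownian motion with drift. We know of no earlier estimate of the transition density of an oscillator with a relative error that is uniform in time.

Here we prove such an estimate for the Onsager–Machlup Lagrangians considered in Ref. [1]. The approximation uses only classical paths and Jacobi fields, but it sums over the number of turns made around the cycle, and it normalizes the whole sum. We also evaluate this sum in closed form at long times. Three examples illustrate the results, including the Van der Pol oscillator with noise acting only on the velocity.

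## II. Statement of the problem and main results

Consider the Langevin equation in $\mathbb R^d$

$$dQ=\mu(Q)\,dt+\sqrt\varepsilon\,\sigma\,dB. \tag{1}$$

The drift $\mu$ is smooth, $\sigma$ is a constant matrix with columns $\sigma_j$, and $\Sigma=\sigma\sigma^T$ may be singular. We assume that $Q$ does not explode. Its generator is $\mathcal G=\mu\cdot\nabla+\frac\varepsilon2\Sigma:\nabla^2$, and $\rho_t(x,y)$ denotes the density of $Q_t$ at $y$ given $Q_0=x$. Our hypotheses are local:

**(H1)** The flow $\dot q=\mu(q)$ has a stable hyperbolic limit cycle $\Gamma$, of period $P$.

**(H2)** The vectors $\sigma_j$, $[\mu,\sigma_j]$, $[\mu,[\mu,\sigma_j]],\dots$ span $\mathbb R^d$ at every point of $\Gamma$.

For times beyond the escape time from the cycle, we also need the process to return:

**(H3)** There is a smooth $F\ge1$, tending to infinity at infinity, with $\mathcal GF\le C-cF$ for all $\varepsilon\le1$. From every point, the basin of $\Gamma$ can be reached by a path $\dot q=\mu(q)+\sigma u$ with $\int|u|^2dt$ arbitrarily small.

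Near $\Gamma$ we use smooth coordinates $(\theta,z)$. Here $\theta\in\mathbb R/P\mathbb Z$ is the asymptotic phase [17], so that $\mu\cdot\nabla\theta=1$, and $z\in\mathbb R^{d-1}$ vanishes on $\Gamma$. We write $U_\delta=\{|z|<\delta\}$, $x=(\theta_0,z_0)$ and $y=(\theta,z)$. The positive constants $c$ and $C$ may change from line to line. They, and the constants in $O(\cdot)$, never depend on $\varepsilon,t,x,y$.

The classical paths are those of the Hamiltonian $H=\mu\cdot p+\frac12p^T\Sigma p$:

$$\dot q=\mu(q)+\Sigma p,\qquad \dot p=-D\mu(q)^Tp. \tag{2}$$

Their Jacobi fields solve, with $Y=\nabla_q^2(p\cdot\mu)$,

$$\dot W=D\mu\,W+\Sigma M,\qquad \dot M=-YW-D\mu^TM,\qquad W(0)=0,\quad M(0)=\mathbb 1. \tag{3}$$

Fix small constants $r\gg\delta$. Take $x,y\in U_\delta$ and $t\ge1/2$, and set $\Delta_n=\theta-\theta_0+nP-t$. We show in Appendix A that, whenever $|\Delta_n|\le\delta t$, exactly one solution of Eq. (2) with $|z|,|p|\le r$ goes from $x$ to $y$ in time $t$ while advancing the phase by $t+\Delta_n$. Its Gaussian contribution is

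$$K_n=\frac{\exp\left[-S_n/\varepsilon-\frac12\int_0^t\operatorname{div}\mu(q_n)\,ds\right]}{\sqrt{\det[2\pi\varepsilon W_n(t)]}},\qquad S_n=\frac12\int_0^tp_n^T\Sigma p_n\,ds. \tag{4}$$

We define the semi-classical transition density by

$$\rho^{\rm sc}_t(x,y)=\frac1{\mathcal N}\sum_{|\Delta_n|\le\delta t}K_n,\qquad \mathcal N=\int_{U_\delta}\sum_{|\Delta_n|\le\delta t}K_n\,dy. \tag{5}$$

**First main result.** *Assume (H1) and (H2). There are constants $\delta>\delta'>0$ such that, for all small $\varepsilon$, all $x\in U_{\delta'}$, $y\in U_\delta$ and $1\le t\le e^{c/\varepsilon}$,*

$$|\rho_t(x,y)-\rho_t^{\rm sc}(x,y)|\le C\varepsilon\,\rho_t^{\rm sc}(x,y)+e^{-c/\varepsilon}. \tag{6}$$

*If (H3) also holds, Eq. (6) is valid for all $t\ge1$. In both cases there are $\delta''>0$ and $t_*$, independent of $\varepsilon$, such that for $y\in U_{\delta''}$ and $t\ge t_*$*

$$\rho_t(x,y)=\rho^{\rm sc}_t(x,y)\,[1+O(\varepsilon)]. \tag{7}$$

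The tube $U_{\delta''}$ has fixed width, so Eq. (7) covers exponentially unlikely end points.

To describe long times, let $\langle\cdot\rangle$ be the time average over $\Gamma$. The phase diffusion constant and the frequency shift [16,17] are

$$D=\langle\nabla\theta^T\Sigma\nabla\theta\rangle,\qquad \nu=\tfrac12\langle\Sigma:\nabla^2\theta\rangle. \tag{8}$$

They define the theta function

$$\Theta_t(\varphi)=\sum_{k\in\mathbb Z}\exp\left[\frac{2\pi ik}{P}\big(\varphi-(1+\varepsilon\nu)t\big)-\frac{2\pi^2k^2}{P^2}D\varepsilon t\right]. \tag{9}$$

**Second main result.** *There are smooth, $\varepsilon$-independent functions $V$, $a>0$ and $\vartheta$ on $U_\delta$, with $V\asymp|z|^2$ and $\vartheta=\theta$ on $\Gamma$, for which the following holds. In the range of Eq. (6), and for $t\ge1/\varepsilon$,*

$$\rho_t(x,y)=\rho_*(y)\,\Theta_t(\vartheta(y)-\theta_0)\,[1+O(\varepsilon)]+O(e^{-c/\varepsilon}),\qquad \rho_*=\frac{a\,e^{-V/\varepsilon}}{P\,(2\pi\varepsilon)^{(d-1)/2}}. \tag{10}$$

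*Moreover, for $x\in\Gamma$ and $t\ge1/\varepsilon$,*

$$\log\mathcal N=\varepsilon t\left[\frac{\nu^2}{2D}+O(\varepsilon)\right]. \tag{11}$$

The functions $V,a,\vartheta$ are constructed in Appendix A as long-time limits of the classical data.

Let us compare Eq. (5) with Eq. (6) of Ref. [1], which uses a Dirichlet path $q^D$ and a Neumann path $q^N$. Here $q^N$ is the deterministic trajectory. Thus $S(q^N)=0$ and $\det W^N=\exp[-\int\operatorname{div}\mu(q^N)ds]$, while the matrix $W^D$ of Ref. [1] is our $W(t)^T$. That formula therefore equals a single term $K_n$ multiplied by

$$\exp\Big(\tfrac12\int_0^t[\operatorname{div}\mu(q^D)-\operatorname{div}\mu(q^N)]\,ds\Big).$$

This factor equals one for constant $\operatorname{div}\mu$. In general it must be removed, in agreement with the known fixed-time prefactor [6,7].

Two further changes are needed at long times. First, several terms $K_n$ are comparable once $t$ is of order $1/\varepsilon$, as Eq. (B4) shows. Second, when $\nu\ne0$, Eq. (11) shows that the sum grows exponentially in $\varepsilon t$, an effect that the Neumann path does not detect.

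## III. Description of the method

We first show that the error stays of order $\varepsilon$ up to time $2/\varepsilon$. After that, phase diffusion damps old errors as fast as new ones are created. The auxiliary estimates are derived in the appendices.

Lift $\theta$ to the real line and put $\Delta=\theta-\theta_0-t$. The terms in Eq. (4) are then values of a single function $K=(2\pi\varepsilon)^{-d/2}e^{-S/\varepsilon+s_0}$. In Appendix A we construct one more function $s_1$ such that

$$\partial_tS+H(y,\nabla S)=0,\qquad \frac{ds_0}{dt}=-\operatorname{div}\mu-\tfrac12\Sigma:\nabla^2S,\qquad \frac{ds_1}{dt}=\tfrac12\big(\Sigma:\nabla^2s_0+\nabla s_0^T\Sigma\nabla s_0\big), \tag{12}$$

where $d/dt=\partial_t+(\mu+\Sigma\nabla S)\cdot\nabla$. The key property proved there is that *every derivative of positive order of $S,s_0,s_1$ in $(t,y)$ is bounded uniformly in time*. In addition,

$$|s_1|\le Ct,\qquad \Delta^2\le CtS,\qquad |z|\le C(|z_0|+\sqrt S). \tag{13}$$

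Appendix B shows that, for $t\le3/\varepsilon$,

$$K\le C\varepsilon^{-d/2}e^{-S/2\varepsilon},\qquad \sum_n|\Delta_n|K_n\le C\sum_nK_n. \tag{14}$$

Fix a tube $U_{\delta_0}$ that contains all the classical paths and on which (H2) holds. Let $\tilde\rho$ be the transition density for a compactly supported drift equal to $\mu$ on this tube. Appendix C provides two analytic estimates. The first is

$$\tilde\rho_{1/2}(x,y)=K\,[1+O(\varepsilon)]\qquad\text{for }|\Delta|\le\delta/2. \tag{15}$$

The second concerns any family of signed measures $v$ solving $(\partial_t-\mathcal G^*)v=f$ on $(t-\frac14,t+\frac14)\times U_{\delta_0}$. For some fixed $m$ and all $y\in U_\delta$,

$$|v(t,y)|\le C\Big(\varepsilon^{-d/2}\sup_s\|v(s)\|_{\rm TV}+\|f\|_{C^m}\Big). \tag{16}$$

We also use the standard exit estimate [18]. Every tube $U$ contains a smaller closed tube from which

$$\mathbb P(Q\text{ leaves }U\text{ before time }t)\le(1+t)e^{-c/\varepsilon}. \tag{17}$$

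**Times up to $2/\varepsilon$.** By Eq. (13), we can choose $c_0,\delta_1>0$ such that, for $x\in U_{\delta_1}$, the condition $S\le c_0$ forces $|z|\le\delta/2$ and $|\Delta|\le\delta t/2$. We also require that Eq. (17) hold for $U=U_\delta$ and $x\in U_{\delta_1}$. Take a smooth cutoff $0\le\chi\le1$, equal to one below $c_0/2$ and to zero above $c_0$, and set

$$u(t,y)=\sum_n\chi(S_n)\,K_n\,e^{\varepsilon s_{1,n}}.$$

This function is smooth and compactly supported in $U_\delta$. Equation (12) gives

$$(\partial_t-\mathcal G^*)(Ke^{\varepsilon s_1})=-\varepsilon^2\left[\tfrac12\Sigma:\nabla^2s_1+\nabla s_0^T\Sigma\nabla s_1+\tfrac\varepsilon2\nabla s_1^T\Sigma\nabla s_1\right]Ke^{\varepsilon s_1},$$

and the bracket is bounded. Derivatives of $\chi$ occur only where $S\ge c_0/2$, and there $K$ is exponentially small by Eq. (14). Hence, for $1/2\le t\le3/\varepsilon$,

$$(\partial_t-\mathcal G^*)u=f_1+f_2,\qquad |f_1|\le C\varepsilon^2u,\qquad \|f_2\|_{C^m}\le e^{-c/\varepsilon}.$$

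At $t=1/2$ at most one winding contributes, and Eq. (15) gives $\chi\tilde\rho=u[1+O(\varepsilon)]$. The remainder $(1-\chi)\tilde\rho$ has mass at most $e^{-c/\varepsilon}$, because $\chi=1$ on a fixed neighborhood of the deterministic end point.

Let $k_\pm(t)=(1\pm C_1\varepsilon)e^{\pm C_1\varepsilon^2t}$, with $C_1$ large. Let $v_\pm$ solve the Fokker–Planck equation for the modified drift, with source $-k_\pm f_2$ and with datum $(1-\chi)\tilde\rho$ at $t=1/2$. Then $k_+u+v_+$ is a supersolution that starts above $\tilde\rho$, and $k_-u+v_-$ is a subsolution that starts below it. Since the semigroup preserves positivity, Duhamel's formula gives

$$k_-u+v_-\le\tilde\rho\le k_+u+v_+.$$

The measures $v_\pm$ are exponentially small in total variation, and so is $\rho-\tilde\rho$ by Eq. (17). Equation (16) makes all three exponentially small pointwise. Therefore

$$\rho_t=u\,[1+O(\varepsilon)]+O(e^{-c/\varepsilon}),\qquad 1\le t\le2/\varepsilon.$$

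It remains to eliminate $s_1$. Let $s_1^*$ be its value at $(\theta_0+t,0)$. Then $\varepsilon s_1^*=O(1)$, and the gradient bound gives $|s_{1,n}-s_1^*|\le C(1+|\Delta_n|)$. Using both parts of Eq. (14), we obtain

$$\rho_t=e^{\varepsilon s_1^*}[1+O(\varepsilon)]\sum_nK_n+O(e^{-c/\varepsilon}).$$

The factor $e^{\varepsilon s_1^*}$ does not depend on $y$. Integrating over $U_\delta$ and using Eq. (17) yields $e^{\varepsilon s_1^*}\mathcal N=1+O(\varepsilon)$. This proves Eq. (6) for $t\le2/\varepsilon$ and $x\in U_{\delta_1}$. It also shows that $\mathcal N\asymp1$ in this range.

**Longer times.** Put $h=1/\varepsilon$. Appendix B shows that, for every $t\ge h$,

$$\rho^{\rm sc}_t=\rho_*(y)\,\Theta_t(\vartheta(y)-\theta_0)\,[1+O(\varepsilon)], \tag{18}$$

and that, for smooth $\psi$,

$$\int_{U_\delta}\rho_*\psi\,dy=\frac1P\int_0^P\psi(\theta,0)\,d\theta+O(\varepsilon\|\psi\|_{C^2}). \tag{19}$$

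At this stage $\nu$ is a constant defined by the classical data. We identify it with Eq. (8) at the end.

Equation (10) thus holds for $h\le t\le2h$ and $x\in U_{\delta_1}$. Choose $\delta'<\delta_1$ such that, for $x\in U_{\delta'}$,

$$\mathbb P_x(Q_s\notin U_{\delta_1})\le e^{-c/\varepsilon}. \tag{20}$$

Equation (17) gives this for $s\le e^{c/\varepsilon}$. Under (H3), Appendix D gives it for all $s$.

Extend $\theta$ measurably outside the tube and define, for $t\ge2h$,

$$\Psi_t(\varphi)=\mathbb E_x\,\Theta_h\big(\varphi-\theta(Q_{t-h})\big).$$

The function $\Theta_h$ has mean one on the circle, has bounded derivatives, and is bounded below by a constant $c_1>0$. The same is then true of $\Psi_t$. By Eq. (16), $\rho_h(q,y)\le C\varepsilon^{-d/2}$ for every $q\in\mathbb R^d$. The Markov property and Eq. (20) therefore give

$$\rho_t(x,y)=\rho_*(y)\,\Psi_t(\vartheta(y))\,[1+O(\varepsilon)]+O(e^{-c/\varepsilon}). \tag{21}$$

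Insert this in the definition of $\Psi_{t+h}$, and use Eq. (19) and $\vartheta=\theta$ on $\Gamma$. With $*$ denoting convolution for the measure $d\theta/P$, we find

$$\Psi_{t+h}=\Theta_h*\Psi_t+O(\varepsilon).$$

Since $\Theta_s*\Theta_{s'}=\Theta_{s+s'}$, the same computation shows that $e_t=\Psi_t-\Theta_t(\cdot-\theta_0)$ is $O(\varepsilon)$ for $2h\le t<3h$. The function $e_t$ has mean zero, so $\Theta_h*e_t=(\Theta_h-c_1)*e_t$. Consequently

$$\|e_{t+h}\|_\infty\le(1-c_1)\|e_t\|_\infty+C\varepsilon,$$

and $e_t=O(\varepsilon)$ throughout the range of Eq. (20). Equations (21) and (18) now give Eqs. (10) and (6).

To obtain Eq. (7), fix the constant $c$ in Eq. (6). For large $t\le2h$, keep only the winding with $|\Delta_n|\le P/2$. By Eqs. (A7) and (B3), $\rho^{\rm sc}_t\ge c'\exp[-C(|z|^2+1/t)/\varepsilon]$. For $t\ge h$ the same bound follows from Eq. (18). The additive error is thus negligible when $|z|$ and $1/t$ are small enough.

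Finally, take $t=\tau/\varepsilon$ with $1\le\tau\le2$. By Eqs. (10) and (19), $\theta(Q_t)-\theta_0-t$ converges in law, modulo $P$, to a normal variable with mean $\nu\tau$ and variance $D\tau$. Theorem 2.3 of Ref. [17] gives the same convergence with mean $\frac12\langle\Sigma:\nabla^2\theta\rangle\tau$. The two limits agree for an interval of values of $\tau$, which identifies $\nu$.

## IV. Examples

### A. Stable equilibria

Suppose that $q_*$ is a linearly stable equilibrium at which the rank condition (H2) holds. Adjoin an independent phase $d\theta=dt+\sqrt\varepsilon\,dB'$ on a circle. The product system has the limit cycle $\{q_*\}\times S^1$, and our proofs apply unchanged on $\mathbb R^d\times S^1$. The paths and determinants factorize. Integrating Eq. (6) over the auxiliary phase gives

$$\rho_t=[1+O(\varepsilon)]\frac{K}{\int K\,dy}+O(e^{-c/\varepsilon})$$

near $q_*$, where $K$ is the single-path expression (4) for the original system.

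At the deterministic end point we have $S=0$, $\nabla S=0$, $\nabla^2S=\mathrm{Co}^{-1}$ and $e^{s_0}=(\det\mathrm{Co})^{-1/2}$. Here $\mathrm{Co}$ is the covariance of the linearized process with $\varepsilon=1$, which is bounded above and below for $t\ge1$. The uniform derivative bounds and Laplace's method give $\int K\,dy=1+O(\varepsilon)$. Hence

$$\rho_t=K\,[1+O(\varepsilon)]+O(e^{-c/\varepsilon})$$

for $1\le t\le e^{c/\varepsilon}$, and for all $t\ge1$ under (H3) with $q_*$ in place of $\Gamma$. For the Ornstein–Uhlenbeck process $K$ is exact. For nonlinear drifts, this single estimate connects the fixed-time and stationary regimes of Refs. [2,10–12].

### B. Van der Pol oscillator

Consider

$$\ddot q+2\xi(q^2-1)\dot q+q=\sqrt\varepsilon\,\dot B,\qquad \xi>0.$$

It is classical that the noiseless system has a hyperbolic limit cycle which attracts every point except the origin [19]. In the variables $(q,\dot q)$ we have $\sigma=(0,1)^T$, and the first component of $[\mu,\sigma]$ is $\pm1$. Thus (H1) and (H2) hold. The origin can be left at arbitrarily small cost, which is the second part of (H3).

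For the first part, put $G(q)=2\xi(q^3/3-q)$ and $w=\dot q+G(q)$. Then $dq=(w-G)dt$ and $dw=-q\,dt+\sqrt\varepsilon\,dB$. For small $k>0$, the function $f=1+q^2+w^2-kw\arctan q$ is comparable to $1+q^2+w^2$, and

$$\mathcal Gf=-2qG+\varepsilon+kq\arctan q-\frac{kw(w-G)}{1+q^2}\le C-c\Big(q^4+\frac{w^2}{1+q^2}\Big)\le C-cf^{2/3}.$$

The first inequality uses $wG\le(w^2+G^2)/2$, and the second uses Young's inequality. Since $(\partial_wf)^2\le Cf$, the function $F=\exp(f^{1/3})$ satisfies $\mathcal GF/F\le-c+Cf^{-1/3}$. This proves (H3).

Equation (6) therefore holds for all $t\ge1$, and Eq. (10) for all $t\ge1/\varepsilon$, whatever the strength of the nonlinearity.

### C. Oscillator with shear

Take $\sigma=\mathbb 1$ in the plane, and a drift which near the unit circle reads $\dot\varrho=1-\varrho$, $\dot\varphi=1+\omega(\varrho-1)$ in polar coordinates. The asymptotic phase is $\theta=\varphi+\omega(\varrho-1)$, so $D=1+\omega^2$ and $\nu=\omega/2$. For a starting point on the cycle, Eq. (11) becomes

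$$\log\mathcal N=\varepsilon t\left[\frac{\omega^2}{8(1+\omega^2)}+O(\varepsilon)\right].$$

For $\omega\ne0$, the unnormalized sum of Gaussian path integrals is therefore wrong by a factor that grows exponentially in $\varepsilon t$. After normalization, its relative error is $O(\varepsilon)$.

## V. Conclusions

Near a stable limit cycle or equilibrium, normalized Gaussian path integrals approximate the transition density with relative error $O(\varepsilon)$, uniformly in time. The higher-order corrections do grow with time. However, their growing part is removed by the normalization up to the dephasing time, and phase diffusion prevents errors from accumulating afterwards.

Our results concern additive noise and end points in a fixed neighborhood of the attractor. They do not cover caustics farther away, or the Lagrangians with a general potential that describe polymers.

## Appendix A: Classical paths of arbitrary length

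Throughout this appendix $\theta$ is lifted to $\mathbb R$ and $L=\theta-\theta_0\ge1/4$. The radii of the domains are decreased finitely many times, so that the paths ending in each domain lie in the previous one.

### 1. The boundary value problem

In the coordinates $(\theta,z)$ we have $\mu=(1,A(\theta)z+O(|z|^2))$. By (H1), the propagator of $A$ satisfies $\|\Phi(s,s')\|\le Ce^{-2\gamma(s-s')}$ for $s\ge s'$, with $\gamma>0$.

Let $\mathrm{Co}$ be the covariance, in these coordinates, of the linearized process along $\Gamma$ from $\theta_0$ to $\theta$:

$$\mathrm{Co}=\int_{\theta_0}^\theta\begin{pmatrix}1&0\\0&\Phi(\theta,s)\end{pmatrix}\Sigma(s)\begin{pmatrix}1&0\\0&\Phi(\theta,s)\end{pmatrix}^Tds.$$

Condition (H2) is the controllability rank condition for this linear system, so $\mathrm{Co}\ge c\mathbb 1$ and $D>0$. The blocks $\mathrm{Co}_{zz}$ and $\mathrm{Co}_{\theta z}$ are bounded, and $\mathrm{Co}_{\theta\theta}=DL+O(1)$. The Schur complement therefore satisfies

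$$\kappa=\mathrm{Co}_{\theta\theta}-\mathrm{Co}_{\theta z}\mathrm{Co}_{zz}^{-1}\mathrm{Co}_{z\theta}=DL+O(1),\qquad \kappa\asymp L. \tag{A1}$$

We remove the neutral direction by fixing the energy, as in Ref. [15]. Solve $H=E$ for $p_\theta$, and use the phase $s$ as independent variable. For $X=(z,p_z)$, Eq. (2) becomes

$$z'=Az+\Sigma_{zz}p_z+\Sigma_{z\theta}E+O_2,\qquad p_z'=-A^Tp_z+O_2,$$

where $O_2$ denotes smooth periodic terms of second order in $(X,E)$. We prescribe $z$ at both ends, which gives a boundary value problem of Shilnikov type [20].

Consider first the linear system with arbitrary sources $f_1,f_2$. Its solution is

$$p_z(s)=\Phi(\theta,s)^Tp_z(\theta)-\int_s^\theta\Phi(s',s)^Tf_2\,ds',\qquad z(s)=\Phi(s,\theta_0)z_0+\int_{\theta_0}^s\Phi(s,s')(\Sigma_{zz}p_z+f_1)\,ds'.$$

The final condition determines $p_z(\theta)$ through $\mathrm{Co}_{zz}^{-1}$. These formulas show that the solution operator is bounded, uniformly in $L$, in the supremum norms with weights $1$, $e^{\gamma(s-\theta_0)}$ and $e^{\gamma(\theta-s)}$. The boundary data carry the corresponding weights.

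For small $E,z_0,z$, the contraction principle now gives a unique solution in a fixed ball, with $|X|\le C(|E|+|z_0|+|z|)$. Each derivative of $X$ in $(E,z_0,z)$ solves a small perturbation of the linear problem, with sources polynomial in lower derivatives. Moreover, continuing a solution past its end point gives $\partial_\theta X(s)=-z'(\theta)\cdot\partial_zX(s)$. By induction, all derivatives $\partial X$ in $(E,z_0,\theta,z)$ are bounded, and

$$\partial X(s)=\begin{cases}O(e^{-\gamma(\theta-s)})&\text{if }\partial\text{ contains }\partial_\theta\text{ or }\partial_z,\\ O(e^{-\gamma(s-\theta_0)})&\text{if }\partial\text{ contains }\partial_{z_0}.\end{cases} \tag{A2}$$

Take the path ending at $(\theta+P,z)$, remove its first period, and shift it back by $P$. The result is the path to $(\theta,z)$ from a different value of $z_0$. By Eq. (A2), it differs from $X(s)$ by $O(e^{-\gamma(s-\theta_0)})$, together with all derivatives. Summing over periods, we get

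$$X(s)=X_\infty(s;E,y)+O(e^{-\gamma(s-\theta_0)}). \tag{A3}$$

The limit is invariant under a simultaneous shift of $s$ and $\theta$ by $P$. It is independent of $x$, because two paths restricted to a common interval differ only in their initial value of $z$.

### 2. Integrals along the paths

Let $\hat\nabla$ be the $y$-gradient at fixed $E$. We use three classes of functions of $(E,y)$, with all bounds uniform in $x$:

- $f\in\mathfrak B$ if $f$ and all its derivatives are bounded.
- $f\in\mathfrak S$ if $\hat\nabla f$ and $f/L$ belong to $\mathfrak B$.
- $f\in\mathfrak P$ if $f\in\mathfrak B$ and $f$ differs from a smooth, periodic, $x$-independent function by terms exponentially small in $L$, together with all derivatives.

For $f\in\mathfrak B$, define $I_f=\int_{\theta_0+1/4}^\theta f(E,s,z(s))\,ds$. Its $E$-derivatives are $O(L)$, and

$$\hat\nabla I_f=f\,\hat\nabla\theta+\int\partial_zf\cdot\hat\nabla z(s)\,ds.$$

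Hence Eq. (A2) gives $I_f\in\mathfrak S$. If $f\in\mathfrak P$, then also $\hat\nabla I_f\in\mathfrak P$. Indeed, the first half of the last integral is exponentially small. In the second half, $f$ and $z(s)$ can be replaced by their limits, and the integral extended to $-\infty$, with exponentially small error.

Suppose now that $f\in\mathfrak S$ and $\hat\nabla f\in\mathfrak P$. The limit of $\hat\nabla f$ is a closed periodic one-form, so it can be written as $\bar f(E)\,d\theta+df^+$ with $f^+$ periodic. Integrating,

$$f=\bar f(E)L+f^+(E,y)+f^-(E,x)+O(e^{-cL}). \tag{A4}$$

This expansion can be differentiated in $(E,y)$, and $\bar f,f^\pm$ have bounded derivatives in these variables.

### 3. Derivation of Eqs. (12) and (13)

The reduced action $\Omega=\int p\cdot dq$ satisfies $\hat\nabla\Omega=p$ and $\partial_E\Omega=T$, where $p$ is the final momentum and $T$ the travel time. By Eqs. (A3) and (A4),

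$$\Omega=\alpha(E)L+V^+(E,y)+V^-(E,x)+O(e^{-cL}). \tag{A5}$$

We normalize $V^+$ to vanish at one fixed point of $\Gamma$. Along the deterministic trajectory from $x$ we have $E=0$, $\Omega=0$, $T=L$ and $z\to0$. It follows that $\alpha(0)=0$ and $\alpha'(0)=1$. It also follows that, at $E=0$, the functions $V^-$ and $\partial_EV^-$ vanish identically, while $V^+$ and $\partial_EV^+$ vanish on $\Gamma$. We define

$$V=V^+(0,\cdot),\qquad g=\partial_EV^+(0,\cdot),\qquad \vartheta=\theta+g.$$

Linearizing Eq. (2) about $\Gamma$ with $\delta q(0)=0$ gives $\delta q=\mathrm{Co}\,\delta p$, $\delta E=\delta p_\theta$ and $\delta T=-\delta\theta$. Thus, at $E=0$ and $z_0=z=0$,

$$\partial_ET=-\kappa,\qquad \partial_z^2\Omega=\mathrm{Co}_{zz}^{-1}.$$

Hence $\alpha''(0)=-D$. Since $p=0$ on $\Gamma$, we also get $V\asymp|z|^2$.

The derivatives of $\partial_ET/L$ in $(E,z_0,z)$ are bounded, so $-\partial_ET\asymp L$ on a small domain. Also $T=L+O(\delta)$ at $E=0$ for $x,y\in U_\delta$. For $|\Delta|\le\delta t$, the equation $T=t$ therefore has a unique small solution, and

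$$|E|\le C(|\Delta|+\delta)/t.$$

Any solution of Eq. (2) with $|z|,|p|\le r$ has $|E|\le Cr$. This proves the existence and uniqueness stated in Sec. II.

The action is $S=\max_E(\Omega-Et)$. It satisfies $\partial_tS=-E$ and $\nabla S=p$, which is the first equation in (12). Derivatives in the variables $(t,y)$ are given by

$$\nabla=\hat\nabla-\frac{\hat\nabla T}{\partial_ET}\,\partial_E,\qquad \partial_t=\frac1{\partial_ET}\,\partial_E.$$

Because $\hat\nabla T$ and $L/\partial_ET$ belong to $\mathfrak B$, *both operators map $\mathfrak S$ into $\mathfrak B$*. Note also that $\mathfrak B\subset\mathfrak S$. All derivatives of $S$ of positive order are therefore bounded.

The initial momentum is a smooth function of $y$, inverse to the map $p(0)\mapsto q(t)$. So $W(t)$ is invertible, and $\det W(t)>0$ by continuity from the deterministic path. Liouville's formula gives $\frac d{dt}\log\det W=\operatorname{div}(\mu+\Sigma\nabla S)$, which is the second equation in (12).

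Put $b=s_0+\frac12\log|\partial_ET|$. Differentiating $H(y,\hat\nabla\Omega)=E$ twice in $E$ gives $\frac d{dt}\partial_ET=-\hat\nabla T^T\Sigma\hat\nabla T$. On the other hand, $\nabla^2S=\hat\nabla^2\Omega-\hat\nabla T\hat\nabla T^T/\partial_ET$. Therefore

$$\frac{db}{dt}=-\operatorname{div}\mu-\tfrac12\Sigma:\hat\nabla^2\Omega\in\mathfrak P.$$

Thus $b$ is an integral $I_f$ with $f\in\mathfrak P$, plus its value where the path crosses $\theta_0+1/4$. That value is bounded, and has exponentially small gradient by Eq. (A2). Equation (A4) gives

$$b=\beta(E)L+b^+(E,y)+b^-(E,x)+O(e^{-cL}). \tag{A6}$$

Let $j$ be the Jacobian determinant of $(\theta,z)\mapsto y$, taken positive. For the deterministic path along $\Gamma$, Eq. (3) gives $e^{s_0}=(j^2\det\mathrm{Co})^{-1/2}$. Since $\det\mathrm{Co}=\kappa\det\mathrm{Co}_{zz}$, this means $je^b=(\det\partial_z^2\Omega)^{1/2}$.

Letting $L\to\infty$ shows that $\beta(0)=0$ and that $b^-(0,\cdot)$ is constant on $\Gamma$. We take this constant to be zero, and set $a=e^{b^+(0,\cdot)}$ and $\nu=\beta'(0)$. Then $ja=(\det\partial_z^2V)^{1/2}$ on $\Gamma$. The bound on $E$ also gives

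$$K=\varepsilon^{-d/2}t^{-1/2}\exp[-S/\varepsilon+O(1+|\Delta|)]. \tag{A7}$$

We have shown that $s_0\in\mathfrak S$. The right-hand side of the third equation in (12) is therefore in $\mathfrak B$. Integrating it along the paths from $\theta_0+1/4$ defines $s_1\in\mathfrak S$. This proves the derivative bounds for $s_0$ and $s_1$, and $|s_1|\le Ct$.

Finally, each path solves $\dot q=\mu+\sigma u$ with $u=\sigma^Tp$ and $\int|u|^2dt=2S$. Thus $\dot\theta=1+O(|u|)$ and $z'=Az+O(|z|^2+|u|)$. The Cauchy–Schwarz and Gronwall inequalities give the remaining bounds in Eq. (13).

## Appendix B: Evaluation of the sum over windings

Set $v=L/t$ and $I(v)=\max_E[\alpha(E)v-E]$, with maximizer $e(v)$. Write $V_1=\partial_E(V^++V^-)$. For large $t$, Eq. (A5) gives

$$E=e(v)+\frac{V_1}{tv|\alpha''|}+O(t^{-2}).$$

Substituting in Eqs. (A5) and (A6), we find

$$S=tI(v)+R(v)+R_1(v)/t+O(t^{-2}),\qquad s_0=-\tfrac12\log t+t\lambda(v)+R_2(v)+O(t^{-1}). \tag{B1}$$

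Here, with all functions of $E$ evaluated at $e(v)$,

$$\lambda=v\beta,\qquad R=V^++V^-,\qquad R_1=\frac{V_1^2}{2v|\alpha''|},\qquad R_2=\frac{\beta'V_1}{|\alpha''|}+b^++b^--\tfrac12\log(v|\alpha''|).$$

These functions have bounded $v$-derivatives. At $v=1$ we have $e=0$ and $e'=1/D$, so that

$$\begin{gathered}I=I'=\lambda=0,\qquad I''=1/D,\qquad \lambda'=\nu/D,\qquad R=V,\qquad R'=g/D,\\ R_1=g^2/2D,\qquad R_2=\nu g/D+\log a+b^-(0,x)-\tfrac12\log D.\end{gathered} \tag{B2}$$

In particular, for large $t$,

$$c\Delta^2-C\le t\,[S-V(y)]\le C\Delta^2+C. \tag{B3}$$

### 1. Derivation of Eq. (14)

For $t\le3/\varepsilon$, Eq. (13) gives $C|\Delta|\le S/2\varepsilon+C'$. The first bound then follows from Eq. (A7).

The second bound is immediate for bounded $t$, since $|\Delta_n|\le\delta t$. For large $t$, choose $n_0$ with $|\Delta_{n_0}|\le P/2$. Equations (A7) and (B3) give

$$\frac{K_n}{K_{n_0}}\le\exp\Big[-\frac{c\Delta_n^2-C}{\varepsilon t}+C(1+|\Delta_n|)\Big].$$

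As $\varepsilon t\le3$, this is at most $Ce^{-c\Delta_n^2}$ once $|\Delta_n|$ exceeds a fixed constant. The bound follows by summation.

### 2. Derivation of Eqs. (11), (18) and (19)

Let $\tau=\varepsilon t\ge1$ and $\Lambda=\lambda-I/\varepsilon$. This function has its maximum at $v_*=1+\varepsilon\nu+O(\varepsilon^2)$, and

$$\Lambda(v_*)=\frac{\varepsilon\nu^2}{2D}+O(\varepsilon^2),\qquad \Lambda''(v_*)=-\frac{1+O(\varepsilon)}{D\varepsilon},\qquad \Lambda'''=O(1/\varepsilon).$$

Put $\ell_n=\Delta_n+t-v_*t$, so that $v-v_*=\varepsilon\ell_n/\tau$. In Eq. (B1), expand $\Lambda$ about $v_*$ and the other functions about $1$, using Eq. (B2). The terms $\nu g/D$ from $R/\varepsilon$ and from $R_2$ cancel, and we obtain

$$K_n=\frac{e^{t\Lambda(v_*)+b^-(0,x)}}{(2\pi\varepsilon)^{d/2}\sqrt{Dt}}\;a\,e^{-V/\varepsilon}\exp\Big[-\frac{(\ell_n+g)^2}{2D\tau}+r_n\Big], \tag{B4}$$

with $|r_n|\le C\varepsilon(1+\ell_n^2/\tau+|\ell_n|^3/\tau^2)$.

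Since $\varepsilon|\ell_n|/\tau\le2\delta$, we also have $|r_n|\le C\varepsilon+C\delta\,\ell_n^2/\tau$, with $C$ independent of $\delta$. For small $\delta$, this is absorbed by a fraction of the Gaussian exponent. Using $|e^{r}-1|\le|r|e^{|r|}$, we see that dropping $r_n$ changes the sum of exponentials by $O(\varepsilon\sqrt\tau)$. The sum itself is comparable to $\sqrt\tau$. Adding the Gaussian terms with $|\Delta_n|>\delta t$ causes an exponentially small relative error.

Poisson summation now produces Eq. (9), with $v_*$ in place of $1+\varepsilon\nu$. The nonconstant Fourier modes are $O(e^{-c\tau})$, so this replacement costs only $O(\varepsilon^2te^{-c\tau})=O(\varepsilon)$. Hence

$$\sum_nK_n=e^{t\Lambda(v_*)+b^-(0,x)}\,\rho_*(y)\,\Theta_t(\vartheta(y)-\theta_0)\,[1+O(\varepsilon)].$$

Laplace's method in $z$, together with $ja=(\det\partial_z^2V)^{1/2}$ on $\Gamma$, gives Eq. (19). Since $\Theta_t$ has mean one, $\mathcal N=e^{t\Lambda(v_*)+b^-(0,x)}[1+O(\varepsilon)]$. Equations (18) and (11) follow.

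## Appendix C: Pointwise estimates

We use Hörmander's interior estimate [21] in its parameter-dependent form (see Appendix B.1 of Ref. [22]). Let $\mathcal P=\sum_iX_i^2+X_0+f$ range over a family with coefficients bounded in $C^\infty$, satisfying the bracket condition uniformly on an open set $O$. For $O'\Subset O$ and any $k,l$, there are $m$ and $C$, uniform over the family, such that

$$\|w\|_{C^k(O')}\le C\big(\|\mathcal Pw\|_{C^m(O)}+\|w\|_{H^{-l}(O)}\big). \tag{C1}$$

For a path $q_s$ and $\eta=\sqrt\varepsilon$, define

$$\mu_\eta(s,\zeta)=\frac{\mu(q_s+\eta\zeta)-\mu(q_s)}{\eta},\qquad \mathcal P_\eta w=\partial_sw-\tfrac12\Sigma:\nabla_\zeta^2w+\operatorname{div}_\zeta(\mu_\eta w).$$

These operators extend smoothly to $\eta=0$, where $\mu_0=D\mu(q_s)\zeta$. If $q_s$ is deterministic, the iterated brackets of $\partial_s+\mu_0\cdot\nabla_\zeta$ with $\sigma_j$ are the vectors in (H2), evaluated at $q_s$. By openness and compactness, Eq. (C1) holds near $\zeta=0$, uniformly for small $\eta$ and for solutions of Eq. (2) near $\Gamma$ with small $p$.

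### 1. Derivation of Eq. (16)

Let $q_s$ be the deterministic trajectory through $y$ at time $t$. The function $w(s,\zeta)=v(s,q_s+\eta\zeta)$ solves $\mathcal P_\eta w=f(s,q_s+\eta\zeta)$. Its local $L^1$ norm is at most $C\eta^{-d}\sup_s\|v(s)\|_{\rm TV}$. Equation (C1) gives the claim.

### 2. Derivation of Eq. (15)

This estimate is of the known fixed-time type [3–5]. We prove it here because we need uniformity in both end points. In this subsection, $\mu$ is the compactly supported drift.

Let $(q_s,p_s)$ be the classical path, continued slightly beyond $s=1/2$. Use Girsanov's theorem to add $\Sigma p_s$ to the drift, and write $Q=q+\eta\zeta$. Under the new measure,

$$d\zeta=\mu_\eta\,ds+\sigma\,dB,\qquad d(p\cdot\zeta)=\eta\,p\cdot R_\eta\,ds+p\cdot\sigma\,dB,$$

where $R_\eta=(\mu_\eta-\mu_0)/\eta$. The Radon–Nikodym factor at time $1/2$ is therefore

$$\exp\Big[-\frac S\varepsilon-\frac{p_{1/2}\cdot\zeta_{1/2}}\eta+\int_0^{1/2}p\cdot R_\eta\,ds\Big].$$

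It follows that

$$\tilde\rho_{1/2}(x,y)=\varepsilon^{-d/2}e^{-S/\varepsilon}\,w_\eta(\tfrac12,0),$$

where $w_\eta(s,\cdot)$ is the law of $\zeta_s$ weighted by $\exp\int_0^sp\cdot R_\eta\,ds'$. This weighted law solves $(\mathcal P_\eta-p\cdot R_\eta)w_\eta=0$. It is defined also for negative $\eta$, and the symmetry $B\mapsto-B$ gives $w_{-\eta}(s,\zeta)=w_\eta(s,-\zeta)$.

We have $|R_\eta|\le C|\zeta|^2$ and $\sup|\zeta|\le C\sup|B|$. The $\eta$-derivatives of $\zeta$ and $R_\eta$ are bounded by polynomials in $\sup|B|$. Since $p$ is small, the weight and its first two $\eta$-derivatives are dominated by an integrable random variable. Thus $\partial_\eta^iw_\eta$, for $i\le2$, are uniformly bounded distributions of order two.

Differentiating the equation in $\eta$ and applying Eq. (C1) successively bounds these derivatives pointwise near $(\frac12,0)$. Because $w_\eta(\frac12,0)$ is even in $\eta$, it equals $w_0(\frac12,0)+O(\varepsilon)$.

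At $\eta=0$ the weight is $\exp\frac12\int\zeta^TY\zeta\,ds$, so $w_0$ is a multiple of a centered Gaussian. Its mass $m$ and covariance $Z$ satisfy

$$\dot m=\tfrac12m\operatorname{tr}(YZ),\qquad \dot Z=D\mu\,Z+Z\,D\mu^T+\Sigma+ZYZ,$$

with $m(0)=1$ and $Z(0)=0$. By Eq. (3), the solution is

$$Z=WM^{-1},\qquad m=(\det M)^{-1/2}\exp\Big(-\tfrac12\int\operatorname{div}\mu\,ds\Big).$$

Here $M$ is invertible because $Y$ is small. Hence $w_0(\frac12,0)=(2\pi)^{-d/2}e^{s_0}$, which is bounded below. This proves Eq. (15).

## Appendix D: Derivation of Eq. (20) for all times

Let $U'$ be a tube from which Eq. (17) holds for $U=U_{\delta_1}$, with exponent $c_2$. The Lyapunov inequality in (H3) gives $\sup_s\mathbb E_qF(Q_s)\le F(q)+C$. It also provides a compact set $\mathcal K$ which is reached from any $q$ in mean time at most $CF(q)$.

By the second part of (H3), every point of $\mathcal K$ can be steered into $U'$ at arbitrarily small cost. The large deviation lower bound [18] and a finite covering of $\mathcal K$ give a fixed time within which $U'$ is reached from $\mathcal K$ with probability at least $e^{-c_2/4\varepsilon}$. After each failed attempt, the process returns to $\mathcal K$ in bounded mean time. The mean time to reach $U'$ from $q$ is therefore at most $CF(q)+Ce^{c_2/4\varepsilon}$.

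Put $s_\varepsilon=e^{c_2/2\varepsilon}$ and take $x\in U'$. For $s\le s_\varepsilon$, Eq. (17) suffices. For $s>s_\varepsilon$, the event $Q_s\notin U_{\delta_1}$ requires one of two things. Either $Q$ misses $U'$ throughout $[s-s_\varepsilon,s]$, or it leaves $U_{\delta_1}$ within time $s_\varepsilon$ of its first visit to $U'$ in that interval. Markov's inequality and Eq. (17) bound the total probability by

$$Ce^{-c_2/4\varepsilon}+(1+s_\varepsilon)e^{-c_2/\varepsilon},$$

which proves Eq. (20).

## References

[1] G. Corazza and M. Fadel, *Normalized Gaussian path integrals*, arXiv:2004.06654 (2020).

[2] Yu. I. Kifer, Theory Probab. Appl. **21**, 513 (1977).

[3] R. Azencott, Bull. Sci. Math. **109**, 253 (1985).

[4] G. Ben Arous, Ann. Sci. Éc. Norm. Supér. **21**, 307 (1988).

[5] J.-D. Deuschel, P. K. Friz, A. Jacquier and S. Violante, Commun. Pure Appl. Math. **67**, 40 (2014).

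[6] T. Schorlepp, T. Grafke and R. Grauer, J. Phys. A **54**, 235003 (2021).

[7] T. Grafke, T. Schäfer and E. Vanden-Eijnden, *Sharp asymptotic estimates for expectations, probabilities, and mean first passage times in stochastic systems with small noise*, arXiv:2103.04837.

[8] F. Bouchet and J. Reygner, *Path integral derivation and numerical computation of large deviation prefactors for non-equilibrium dynamics through matrix Riccati equations*, arXiv:2108.06916.

[9] G. Corazza and R. Singh, *Unravelling looping efficiency of stochastic Cosserat polymers*, arXiv:2109.09173.

[10] S.-J. Sheu, SIAM J. Math. Anal. **17**, 451 (1986).

[11] M. V. Day, J. Math. Anal. Appl. **128**, 121 (1987).

[12] T. Mikami, Ann. Probab. **18**, 524 (1990).

[13] M. Dykman, X. Chu and J. Ross, Phys. Rev. E **48**, 1646 (1993).

[14] W. Vance and J. Ross, J. Chem. Phys. **105**, 479 (1996).

[15] P. Gaspard, *Trace formula for noisy flows*, J. Stat. Phys. **106**, 57 (2002).

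[16] K. Yoshimura and K. Arai, Phys. Rev. Lett. **101**, 154101 (2008).

[17] G. Giacomin, C. Poquet and A. Shapira, *Small noise and long time phase diffusion in stochastic limit cycle oscillators*, J. Differ. Equ. **264**, 1019 (2018), arXiv:1512.04436.

[18] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012).

[19] C. Chicone, *Ordinary Differential Equations with Applications*, 2nd ed. (Springer, 2006).

[20] B. Deng, J. Differ. Equ. **79**, 189 (1989).

[21] L. Hörmander, Acta Math. **119**, 147 (1967).

[22] Y. Colin de Verdière, L. Hillairet and E. Trélat, *Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results*, arXiv:2004.06461.
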